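\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[toc,page]{appendix}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{The sharp Bochner--Riesz index and multiplier condition for uniformly elliptic operators with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical index for Bochner--Riesz summability in the class of uniformly elliptic operators $-\div(a\nabla)$, in every dimension $n$ and on every $L^p$. Gaussian heat kernel bounds are known to give summability above the index $n|1/p-1/2|$, which exceeds the Euclidean index by up to $1/2$. We show that this index cannot be lowered and is not attained. We accomplish this by constructing a smooth, asymptotically constant medium that traps waves at a critical rate near one frequency. It follows that the smoothness exponents in the general spectral multiplier theorems of Hebisch and of Duong, Ouhabaz and Sikora are optimal on every Sobolev scale. For one operator, their H\"older condition is necessary, up to the endpoint, for every continuous multiplier. On the torus, a generic continuous coefficient has the worst possible index. For $C^\alpha$ coefficients, we find the sharp index $(n-\alpha)/2$ on $L^1$ and, in one dimension, the sharp index $(1-\alpha)|1/p-1/2|$ on every $L^p$.
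\end{abstract}

\tableofcontents

\section{Introduction}

The Bochner--Riesz means $(1-L/R^2)_+^\delta$ are used to sum the eigenfunction expansion of a non-negative self-adjoint operator $L$. For the Laplacian on $\R^n$ and $p\neq2$, they can be bounded on $L^p$ only if $\delta>\max\{n|1/p-1/2|-1/2,0\}$ when $n\ge 2$, see for instance \cite{Stein}. On $L^1$ the critical index is $(n-1)/2$, and it is the same on smooth compact manifolds \cite{Sogge}. The companion result for general functions of the Laplacian is H\"ormander's theorem \cite{Hormander}, which requires more than $n/2$ derivatives of the multiplier in $L^2$.

Much of this theory survives if one knows only that the heat kernel of $L$ has a Gaussian upper bound. Hebisch \cite{Hebisch} proved a multiplier theorem for all Schr\"odinger operators with non-negative potentials, with more than $(n+1)/2$ derivatives in $L^2$. The theorem of Duong, Ouhabaz and Sikora \cite{DOS} covers all operators with Gaussian bounds, including uniformly elliptic ones, with more than $n/2$ derivatives in $L^\infty$. See \cite{COSY,KU} for extensions. For Bochner--Riesz means, the resulting condition is
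\begin{equation}\label{eq:general}
\delta>n|1/p-1/2|.
\end{equation}
Thus the general theory loses up to half a derivative. The loss can be reduced under additional Plancherel or restriction estimates \cite{COSY,DOS}, and Euclidean estimates are available for certain structured coefficients of small variation \cite{FS,LS}.

To our knowledge, it has remained open whether \eqref{eq:general} can be improved without such hypotheses. The standard obstruction is the one-dimensional harmonic oscillator, whose index on $L^1$ is $1/6$ \cite{Thangavelu}, as is that of $-\partial_x^2+|x|$ \cite{CHS}. This shows that some loss occurs, but it is far from the value $1/2$ in \eqref{eq:general}. For $n\geq2$, we know of no earlier uniformly elliptic example whose index on $L^1$ exceeds $(n-1)/2$. Rough coefficients can have highly concentrated eigenfunctions \cite{CZ,Davies,KST,SS}, so the usual proof of the Euclidean index breaks down for them. However, concentration alone does not give a counterexample, since the projection onto a single bump has norm of order one on every $L^p$. The purpose of this paper is to show that \eqref{eq:general} is sharp for all $n$ and $p\neq 2$.

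In our approach, we surround the origin by concentric layers whose contrast decays like $1/|x|$. The layers are tuned so that the regular solution at frequency one barely fails to be square integrable. For every large $T$, this medium admits a wave packet that is spread over a region of diameter $T$ and that deposits almost a fixed fraction of its energy, up to logarithms, near the origin. Acting on this packet, a multiplier with a singularity of size $T^{-\delta}$ at scale $1/T$ gains the full factor $T^{n|1/p-1/2|}$. The medium is of von Neumann--Wigner type \cite{vNW}. Half-bound states of such media are studied in \cite{HKS}, and our use of Pr\"ufer variables and asymptotic integration is classical \cite{EK,HL}. We pass from one domain to another by transplantation, as in \cite{KenigST}.

We present the whole-space problem in Section~\ref{sec:ws}, the multiplier problem in Section~\ref{sec:mult}, and the periodic problem in Section~\ref{sec:per}, with examples. The medium is derived in Appendix~\ref{app:der}, and the wave packets are estimated in Appendix~\ref{app:packets}. The lower bounds, which are the main new results, are proved in Appendix~\ref{app:lower}. The matching upper bounds are obtained by known methods in Appendix~\ref{app:upper}.

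\section{Assumptions and definitions}\label{sec:def}

Throughout, $n\geq1$, and $X$ is either $\R^n$ or a flat torus, usually $\T^n=\R^n/\mathbb Z^n$. We consider the self-adjoint operator
\begin{equation}
L=L_a=-\div(a\nabla)
\end{equation}
defined by the form $\int_X a|\nabla u|^2\,dx$ on $H^1(X)$.

\begin{assumption}\label{ass}
The coefficient $a$ is real and measurable, and $\Lambda^{-1}\leq a\leq\Lambda$ for some $\Lambda\geq1$.
\end{assumption}

\begin{rem}\label{rem:facts}
We use two standard consequences of Assumption~\ref{ass}.
\begin{enumerate}
\item The kernel of $e^{-tL}$ is bounded by $Ct^{-n/2}\exp(-c\operatorname{dist}(x,y)^2/t)$, for $t>0$ on $\R^n$ and for $0<t\leq1$ on $\T^n$ \cite{Aronson}.
\item Waves travel with speed at most $\sqrt\Lambda$, see for instance \cite{Sikora}. Thus, if $F$ is an even Schwartz function whose Fourier transform is supported in $[-T,T]$, then $F(\sqrt L)f$ is supported within distance $\sqrt\Lambda\,T$ of the support of $f$. By uniqueness for the wave equation, $F(\sqrt L)f$ is unchanged if $a$ or $X$ is altered outside an open ball containing this closed neighborhood.
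\end{enumerate}
\end{rem}

\begin{definition}
For $1\leq p\leq\infty$, we let $p'$ be the conjugate exponent, and we define
\[
d_p=|1/p-1/2|.
\]
For a bounded Borel function $F$, the norm $\|F(\sqrt L)\|_{p\to p}$ is computed on $L^2\cap L^p$. By duality, it is the same for $p$ and $p'$. For $\delta>0$, we call $L$ {\em $(p,\delta)$-summable} if
\[
\sup_{R>0}\big\|(1-L/R^2)_+^\delta\big\|_{p\to p}<\infty .
\]
\end{definition}

On the torus and for $p<\infty$, summability is equivalent to the convergence of the means of $f$ to $f$ in $L^p$, for all $f\in L^p$.

\begin{definition}
We fix a non-zero $\eta\in C_c^\infty(0,\infty)$. The {\em regularity} $\sigma(F)\in[0,\infty]$ of a bounded continuous function $F$ on $[0,\infty)$ is the supremum of those $\sigma\geq0$ for which $\sup_{t>0}\|\eta F(t\,\cdot)\|_{C^\sigma}<\infty$.
\end{definition}

The general multiplier theorem \cite{DOS}, in its interpolated form \cite{KU}, gives for every $L$ on $\R^n$ satisfying Assumption~\ref{ass} that
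\begin{equation}\label{eq:DOS}
1<p<\infty \quad\text{and}\quad \sigma(F)>nd_p\qquad\Longrightarrow\qquad \|F(\sqrt L)\|_{p\to p}<\infty .
\end{equation}

\section{The whole-space problem}\label{sec:ws}

Consider $X=\R^n$. A single smooth coefficient realizes the general index for all $p$ at once.

\begin{theorem}\label{thm:ws}
For every $\varepsilon>0$, there is a smooth, radial coefficient $a$ satisfying Assumption~\ref{ass}, with
\[
|a-1|+|\nabla a|\leq\varepsilon\qquad\text{and}\qquad |a-a_\infty|+|\nabla a|=O(1/|x|)
\]
for some constant $a_\infty$, such that the following are equivalent for all $p\in[1,\infty]\setminus\{2\}$ and $\delta>0$:
\begin{enumerate}
\item[a.] $\delta>nd_p$,
\item[b.] $L_a$ is $(p,\delta)$-summable,
\item[c.] the operator $(1-L_a)_+^\delta$ is bounded on $L^p(\R^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $a\Rightarrow b$ is known, and is recalled in Lemma~\ref{lem:upper}. The implication $b\Rightarrow c$ is trivial. The coefficient is constructed in Appendix~\ref{app:der}, and $c\Rightarrow a$ is Lemma~\ref{lem:endpoint}.
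\end{proof}

\subsection{Example: H\"ormander's condition}\label{sec:horm}

Let $1<p<\infty$, $p\neq2$, and $1\leq q\leq\infty$. Consider the condition
\begin{equation}\label{eq:horm}
\sup_{t>0}\|\eta F(t\,\cdot)\|_{W^{\sigma,q}}<\infty .
\end{equation}
By \eqref{eq:DOS} and Sobolev embedding, it implies $L^p$ boundedness if $\sigma>nd_p+1/q$. The function $F(k)=(1-k^2)_+^{nd_p}$ satisfies \eqref{eq:horm} for every $\sigma<nd_p+1/q$, and it is not an $L^p$ multiplier for the operator of Theorem~\ref{thm:ws}. Therefore the threshold is exactly $nd_p+1/q$.

In particular, in the theorem with $\sigma>n/2$ for all $1<p<\infty$, the exponent $q=\infty$ cannot be replaced by any finite one. For $q=2$, the threshold is $(n+1)/2$.

\subsection{Example: Schr\"odinger operators with non-negative potentials}

Our construction also applies to $-\rho^{-1}\div(\rho\nabla)$. This is the case $\iota=0$ in Appendix~\ref{app:der}. Multiplication by $\rho^{1/2}$, which is an isomorphism of every $L^p$, conjugates this operator to $-\Delta+V_0$, with $V_0=\rho^{-1/2}\Delta\rho^{1/2}$. By Lemma~\ref{lem:medium}, $V_0$ is smooth, radial, and as small as we wish.

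Let $V=V_0+\|V_0\|_\infty\geq0$ and $R^2=1+\|V_0\|_\infty$. By Lemma~\ref{lem:endpoint}, the operator $(1-(-\Delta+V)/R^2)_+^\delta$ is unbounded on $L^p$ whenever $0<\delta\leq nd_p$. As in Section~\ref{sec:horm}, it follows that the exponent $(n+1)/2$ in Hebisch's theorem \cite{Hebisch} is optimal in every dimension.

\section{The multiplier problem}\label{sec:mult}

Theorem~\ref{thm:ws} concerns one family of multipliers. Next, we give an operator for which \eqref{eq:DOS} is sharp for every continuous multiplier.

\begin{theorem}\label{thm:mult}
For every $\varepsilon\in(0,1)$, there is a smooth coefficient $a$ on $\R^n$, with $|a-1|\leq\varepsilon$, such that for all $1<p<\infty$ and all bounded continuous $F$ on $[0,\infty)$,
\[
\sigma(F)>nd_p\quad\Longrightarrow\quad \|F(\sqrt{L_a})\|_{p\to p}<\infty\quad\Longrightarrow\quad\sigma(F)\geq nd_p .
\]
The second implication also holds for $p=1$ and $p=\infty$.
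\end{theorem}

\begin{proof}
The first implication is \eqref{eq:DOS}. The second is Lemma~\ref{lem:universal}.
\end{proof}

Thus, apart from its endpoints, the interval of $p$ on which $F(\sqrt{L_a})$ is bounded is determined by the single number $\sigma(F)$.

\section{The periodic problem}\label{sec:per}

Consider $X=\T^n$. Here smooth coefficients have the Euclidean index on $L^1$ \cite{Sogge}, so the answer depends on the regularity of $a$.

\begin{definition}
For $0\leq\alpha<1$, let $\mathcal A^\alpha$ be the set of strictly positive functions in the closure of $C^\infty(\T^n)$ in $C^\alpha(\T^n)$. In particular, $\mathcal A^0$ consists of all positive continuous functions.
\end{definition}

Since $\mathcal A^\alpha$ is an open subset of a real Banach space, its residual subsets are dense.

\begin{theorem}\label{thm:per}
In the following, $p\in[1,\infty]\setminus\{2\}$ and $\delta>0$, and the residual sets do not depend on $p$ or $\delta$.
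\begin{enumerate}
\item Under Assumption~\ref{ass}, $L_a$ is $(p,\delta)$-summable if $\delta>nd_p$. For $a$ in a residual subset of $\mathcal A^0$, this condition is also necessary.
\item Let $0<\alpha<1$. For every positive $a\in C^\alpha(\T^n)$, $L_a$ is $(p,\delta)$-summable if
\begin{equation}\label{eq:suff}
\delta\geq(n-\alpha)d_p .
\end{equation}
For $a$ in a residual subset of $\mathcal A^\alpha$, it is $(p,\delta)$-summable only if
\begin{equation}\label{eq:nec}
\delta\geq nd_p-\alpha\min\{nd_p,1/2\}.
\end{equation}
The conditions \eqref{eq:suff} and \eqref{eq:nec} coincide if $n=1$, or if $p\in\{1,\infty\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:baire}, and sufficiency is Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Example: Sturm--Liouville expansions}

Consider $-(au')'=\lambda u$ with periodic boundary conditions, and let $0<\alpha<1$, $1\leq p<\infty$, $p\neq2$. By Theorem~\ref{thm:per}, the Riesz means of order $\delta$ converge in $L^p$, for all positive $a\in C^\alpha$ and all $f\in L^p$, if and only if
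\[
\delta\geq(1-\alpha)|1/p-1/2| .
\]
The Riesz means are averages of partial sums. Thus, for generic $a\in\mathcal A^\alpha$, the partial sums of the expansion are uniformly bounded on $L^p$ only for $p=2$.

\subsection{A note about the remaining cases}

For $n\geq2$, $0<\alpha<1$ and $1<p<\infty$, there is a gap between \eqref{eq:suff} and \eqref{eq:nec}, which we do not close. As $\alpha$ goes from $0$ to $1$, the right-hand side of \eqref{eq:nec} moves linearly from $nd_p$ to the index of the Euclidean Bochner--Riesz conjecture. We also do not characterize the multipliers with $\sigma(F)=nd_p$ in Theorem~\ref{thm:mult}.

\begin{appendices}

\section{Derivations}\label{app:der}

In this appendix, we construct a medium depending on a large parameter $M$. We write $A\lesssim B$ if $A\leq CB$, where $C$ does not depend on $M$, on the scale $T$ introduced below, on the frequency $k$, or on the position. We write $A\asymp B$ if $A\lesssim B\lesssim A$. Let $\nu=(n-1)/2$.

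\begin{lemma}\label{lem:osc}
Let $\omega\neq0$ be real. Suppose that $|b(t)|\lesssim t^{-1}$, $|b'(t)|\lesssim t^{-2}$, and $|\Phi'(t)-\omega|\lesssim t^{-1}$ on $[s,\tau]\subset[1,\infty)$, with $\Phi$ real. Then
\[
\left|\int_s^\tau b\,e^{i\Phi}\,dt\right|\lesssim\frac1{|\omega|s}.
\]
\end{lemma}

\begin{proof}
Write $e^{i\Phi}=(e^{i\Phi})'/(i\omega)+(1-\Phi'/\omega)e^{i\Phi}$, and integrate the first term by parts.
\end{proof}

\subsection{The coefficient}

Fix a smooth, non-decreasing function $h$ on $[0,\infty)$ with $h=1$ on $[0,1]$ and $h(x)=x\log x$ for $x\geq3$. Define
\[
H(\tau)=h(\tau/M),\qquad \beta=H'/H .
\]
Then $\beta=0$ for $\tau\leq M$, $|\beta|\lesssim\tau^{-1}$, and $|\beta'|\lesssim\tau^{-2}$.

Let $\mathcal J(z)$ be the average of $e^{iz\xi_1}$ over $\xi\in S^{n-1}$, so that $\mathcal J(k|x|)$ is the regular radial solution of $-\Delta\phi=k^2\phi$. For $n=1$, ``radial'' means even.

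Fix $\iota\in\{0,1\}$. For $\tau\geq1$, we define $r(\tau)$, $\rho(\tau)$ and $\theta(\tau)$ by
\begin{equation}\label{eq:system}
r'=\rho^\iota,\qquad \rho'=-2\beta\rho\cos2\theta,\qquad \theta'=1-\mu\sin2\theta,\qquad\text{where}\quad \mu=\frac{\nu\rho^\iota}{r}-\beta\cos2\theta .
\end{equation}
The initial values are $r(1)=\rho(1)=1$ and $\theta(1)=\arg(\mathcal J(1)-i\mathcal J'(1))$. For $\tau\leq1$, we let $r=\tau$ and $\rho=1$.

\begin{lemma}\label{lem:medium}
For all sufficiently large $M$, the solution of \eqref{eq:system} is global and smooth. We have $r=\tau$ and $\rho=1$ for $\tau\leq M$. For $\tau\geq1$, we have $r\asymp\tau$, $|\mu|\lesssim\tau^{-1}$, and
\begin{equation}\label{eq:rho}
|\rho-1|\lesssim M^{-1},\qquad |\rho-\rho_\infty|+|\rho'|+|\rho''|\lesssim(M+\tau)^{-1},
\end{equation}
for some constant $\rho_\infty$. Both $b=\beta$ and $b=\nu\rho^\iota/r$ satisfy the hypotheses of Lemma~\ref{lem:osc}.
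\end{lemma}

\begin{proof}
The claim for $\tau\leq M$ follows from $\beta=0$. As long as $1/2\leq\rho\leq2$, we have $r\asymp\tau$ and $|\mu|+|\rho'|+|\theta'-1|\lesssim\tau^{-1}$. Lemma~\ref{lem:osc} then gives
\[
|\log\rho(\tau)-\log\rho(s)|=2\left|\int_s^\tau\beta\cos2\theta\,dt\right|\lesssim s^{-1},\qquad M\leq s\leq\tau .
\]
Taking $s=M$ shows that $\rho$ never reaches $1/2$ or $2$ if $M$ is large, so the solution is global. The same estimate gives the limit $\rho_\infty$. The remaining bounds follow by differentiating in \eqref{eq:system}.
\end{proof}

We regard $\tau$ and $\rho$ as functions on $\R^n$ through $r(\tau)=|x|$, and we define
\begin{equation}
L_M=\begin{cases}-\div(a_M\nabla),\quad a_M=\rho^2, & \iota=1,\\ -\rho^{-1}\div(\rho\nabla)\ \text{ on }L^2(\rho\,dx), & \iota=0.\end{cases}
\end{equation}
By \eqref{eq:rho}, $|a_M-1|+|\nabla a_M|\lesssim1/M$. For large $M$, $a_M$ is the coefficient in Theorem~\ref{thm:ws}.

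\subsection{The radial solutions}

Let $Z=r^{n-1}\rho$, so that $Z\asymp\tau^{2\nu}$ and $Z'/(2Z)=\mu$. For both values of $\iota$, the radial part of $L_M$ is $-Z^{-1}\partial_\tau Z\partial_\tau$, and the radial measure is $Z\,d\tau$.

Let $B_0=\{|x|<1/2\}$, and let $c(k)$ be the average of $\mathcal J(k|x|)$ over $B_0$. For complex $|k|\leq2$, we have $|c(k)-1|\leq\cosh1-1<1$. We define $\phi(x,k)$ to be the radial solution of $L_M\phi=k^2\phi$ that equals $\mathcal J(k|x|)/c(k)$ for $|x|\leq1$. It is analytic in $k$ for $|k|<2$, and its average over $B_0$ is $1$.

For $|k-1|\leq1/2$, the vector $y=Z^{1/2}(\phi,-\phi_\tau/k)^\top$ satisfies
\begin{equation}\label{eq:y}
y'=\begin{pmatrix}\mu&-k\\k&-\mu\end{pmatrix}y .
\end{equation}
For real $k$, we let $z=y_1+iy_2$, so that
\begin{equation}\label{eq:z}
z'=ikz+\mu\bar z,\qquad \phi=Z^{-1/2}\operatorname{Re}z .
\end{equation}
This is the form of the equation that underlies the multiple-reflection series of \cite{Bremmer,FD}, with $\mu$ as the density of reflections.

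\begin{lemma}\label{lem:prop}
For $\tau\geq1$, we have $z(\tau,1)=A(\tau)e^{i\theta(\tau)}$ with $A\asymp H^{-1/2}$. The propagator $U(\tau,s)$ of \eqref{eq:y} at $k=1$ satisfies
\[
\|U(\tau,s)\|\lesssim\big(H(\tau)/H(s)\big)^{1/2},\qquad 1\leq s\leq\tau .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:z}, the argument of $z(\cdot,1)$ solves the same scalar initial value problem as $\theta$, with $\mu$ regarded as given. Its modulus satisfies
\[
\frac{A'}{A}=\mu\cos2\theta=-\frac\beta2-\frac\beta2\cos4\theta+\frac{\nu\rho^\iota}{r}\cos2\theta .
\]
The last two terms have bounded integrals by Lemma~\ref{lem:osc}. Thus $A\asymp H^{-1/2}$.

Write an arbitrary solution of \eqref{eq:z} at $k=1$ as $e^{i\theta}(P+iQ)$, with $P$ and $Q$ real. Then $P'=(A'/A)P-2\mu Q\sin2\theta$ and $Q'=-(A'/A)Q$, so that
\begin{equation}\label{eq:PQ}
(AQ)'=0,\qquad (P/A)'=-2(AQ)\,\mu A^{-2}\sin2\theta .
\end{equation}
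The integral of $\mu A^{-2}\sin2\theta$ over any subinterval of $[1,M]$ is bounded, by Lemma~\ref{lem:osc} with $b=\nu/(tA^2)$. Over a subinterval of $[M,\tau]$, it is bounded by a constant times
\[
\int_M^\tau\frac{H(t)}t\,dt=\int_1^{\tau/M}\frac{h(x)}x\,dx\lesssim H(\tau).
\]
Integrating \eqref{eq:PQ} from $s$ to $\tau$, and using that $H$ is non-decreasing, gives the result.
\end{proof}

\section{Proofs: the wave packets are spread out}\label{app:packets}

In this appendix, we estimate superpositions of the solutions $\phi(\cdot,k)$ with $|k-1|\asymp1/T$. Lemma~\ref{lem:near} treats $\tau\leq T$, where the layers reflect these frequencies coherently. Lemma~\ref{lem:far} treats $\tau\geq T$, where they do not.

\begin{definition}
For $T\geq1$, let
\[
\ell(T)=\big(\log(T+16)\big)^{1/2}\log\log(T+16),\qquad K_T=\Big\{k\in\R:\frac1{32T}\leq|k-1|\leq\frac1{4T}\Big\}.
\]
We call a real function $\psi\in C_c^\infty(\{1/32<|t|<1/4\})$ {\em admissible} if $\int t^m\psi(t)\,dt=0$ for $m=0,\ldots,n-1$. For such $\psi$, and for $w\in L^2(K_T)$, we define
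\[
\psi_T(k)=T\psi(T(k-1)),\qquad G[w](x)=\int_{K_T}w(k)\phi(x,k)\,dk,\qquad G_T=G[\psi_T].
\]
Constants below may depend on $\psi$.
\end{definition}

\begin{lemma}\label{lem:near}
For $\tau\geq1$ and complex $k$ with $|k-1|\leq1/(2\tau)$,
\[
|y(\tau,k)|\lesssim(M/\tau)^{1/2}\ell(\tau).
\]
\end{lemma}

\begin{proof}
Let $\kappa=k-1$ and $e(t)=H(t)^{-1/2}|y(t,k)|$. Since $|y(1,k)-y(1,1)|\lesssim|\kappa|$, Duhamel's formula and Lemma~\ref{lem:prop} give
\begin{equation}\label{eq:gron}
e(t)\lesssim\frac1{H(t)}+|\kappa|+|\kappa|\int_1^te(s)\,ds,\qquad1\leq t\leq\tau .
\end{equation}
Let $D=\int_0^\tau dt/H(t)$, so that $D\geq1$ and $D\geq\tau/H(\tau)$. As $|\kappa|\tau\leq1/2$, Gronwall's inequality gives $\int_1^\tau e\lesssim D$. Returning to \eqref{eq:gron}, we find $e(\tau)\lesssim D/\tau$, or
\[
|y(\tau,k)|\lesssim H(\tau)^{1/2}D/\tau .
\]
For $\tau\leq3M$, the right-hand side is bounded. For $\tau\geq3M$, we use $H(\tau)\leq(\tau/M)\log(\tau+16)$ and $D\lesssim M\log\log(\tau+16)$.
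\end{proof}

\begin{lemma}\label{lem:far}
Let $\zeta(\tau,k)=e^{-ik\tau}z(\tau,k)$ and $E_T=(M/T)^{1/2}\ell(T)$. For $k\in K_T$ and $T\leq s\leq\tau$,
\[
|\zeta(s,k)|\lesssim E_T,\qquad|\zeta(\tau,k)-\zeta(s,k)|\lesssim E_T\,T/s,\qquad|\partial_k\zeta(s,k)|\lesssim sE_T .
\]
\end{lemma}

\begin{proof}
From \eqref{eq:z}, $\zeta'=\mu e^{-2ik\tau}\bar\zeta$, where
\[
\mu e^{-2ik\tau}=\frac{\nu\rho^\iota}{r}e^{-2ik\tau}-\frac\beta2e^{2i(\theta-k\tau)}-\frac\beta2e^{-2i(\theta+k\tau)} .
\]
Lemma~\ref{lem:osc} applies to these terms with $\omega=-2k$, $2(1-k)$, and $-2(1+k)$, respectively. In each case $|\omega|\gtrsim1/T$. Therefore
\[
\Omega(\tau)=-\int_\tau^\infty\mu(t)e^{-2ikt}\,dt
\]
exists and is $O(T/\tau)$. We have
\[
|(\zeta-\Omega\bar\zeta)'|=|\Omega\bar\zeta'|\lesssim T\tau^{-2}|\zeta| .
\]
Choose a constant $C_1$ so that $|\Omega|\leq1/2$ for $\tau\geq C_1T$. There $|\zeta-\Omega\bar\zeta|\asymp|\zeta|$, and we apply Gronwall's inequality to $\zeta-\Omega\bar\zeta$. On $[T,C_1T]$, we use $|\zeta'|\lesssim|\zeta|/\tau$. This gives
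\begin{equation}\label{eq:far}
|\zeta(\tau)-\zeta(s)|\lesssim(T/s)|\zeta(s)|,\qquad T\leq s\leq\tau .
\end{equation}
Since $|\zeta(T,k)|\lesssim E_T$ by Lemma~\ref{lem:near}, the first two bounds follow.

The derivation of \eqref{eq:far} applies to every solution of \eqref{eq:z}, so the propagator from $s$ to $\tau$ is uniformly bounded. The function $\partial_kz$ solves \eqref{eq:z} with the forcing term $iz$. By Lemma~\ref{lem:near} and Cauchy's estimate, $|\partial_kz(T,k)|\lesssim TE_T$. Duhamel's formula gives $|\partial_kz(s,k)|\lesssim sE_T$, which implies the third bound.
\end{proof}

\begin{lemma}\label{lem:packet}
Let $\psi$ be admissible and $1\leq p<2$. For $T\geq1$, and for finitely supported sequences $(b_j)_{j\geq0}$,
\begin{equation}\label{eq:packet}
\|G_T\|_{p'}\lesssim M^{1/2}\,T^{-nd_p}\ell(T),\qquad
\bigg\|\sum_jb_j\frac{2^{jnd_p}}{\ell(2^j)}G_{2^j}\bigg\|_{p'}\lesssim M^{1/2}\|b\|_{\ell^{p'}} .
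\end{equation}
The constants are locally uniform in $p$.
\end{lemma}

\begin{proof}
With $\langle x\rangle=1+|x|$, we claim that
\begin{equation}\label{eq:pointwise}
|G_T(x)|\lesssim M^{1/2}\ell(T)\,T^{-n/2}\min\big\{\langle x\rangle/T,\ T/\langle x\rangle\big\}^{n/2}.
\end{equation}

For $1\leq\tau\leq T$, we subtract from $y(\tau,\cdot)$ its Taylor polynomial of degree $n-1$ at $k=1$, which integrates to zero against $\psi_T$. By Lemma~\ref{lem:near} and Cauchy's estimate, the remainder on $K_T$ is $O((\tau/T)^n(M/\tau)^{1/2}\ell(T))$. Multiplying by $Z^{-1/2}\asymp\tau^{-\nu}$ gives \eqref{eq:pointwise}. For $\tau\leq1$, the same argument applied to $\mathcal J(k|x|)/c(k)$ gives $|G_T|\lesssim T^{-n}$, which suffices.

For $\tau\geq T$, we have
\[
G_T=Z^{-1/2}\operatorname{Re}\int\psi_T(k)\zeta(\tau,k)e^{ik\tau}\,dk .
\]
Let $s=(T\tau)^{1/2}$. By Lemma~\ref{lem:far}, replacing $\zeta(\tau,k)$ by $\zeta(s,k)$ changes the integral by $O(E_TT/s)$. One integration by parts in $k$ bounds the new integral by $O(E_T(T+s)/\tau)$. Both quantities are $O(E_T(T/\tau)^{1/2})$. Thus $|G_T|\lesssim M^{1/2}\ell(T)\tau^{-n/2}$, and \eqref{eq:pointwise} is proved.

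Since $p'>2$, integrating \eqref{eq:pointwise} gives the first bound in \eqref{eq:packet}. By \eqref{eq:pointwise} again, the $L^{p'}$ norm of the sum over the shell $2^m\leq\langle x\rangle<2^{m+1}$ is at most a constant times
\[
M^{1/2}\sum_j|b_j|\,2^{(m-j)n/p'}\,2^{-|m-j|n/2}\leq M^{1/2}\sum_j|b_j|\,2^{-|m-j|nd_p}.
\]
The second bound follows from Young's inequality.
\end{proof}

\begin{lemma}\label{lem:spectral}
For $w\in L^2(K_T)$, we have $G[w]\in L^2(\R^n)$, and $F(\sqrt{L_M})G[w]=G[Fw]$ for every bounded Borel function $F$. In particular,
\begin{equation}\label{eq:average}
\frac1{|B_0|}\int_{B_0}F(\sqrt{L_M})G_T\,dx=\int F(1+t/T)\psi(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$ and $T$. By Lemma~\ref{lem:far}, $\zeta(\tau,k)=\zeta_\infty(k)+O(1/\tau)$ uniformly on $K_T$, with $\zeta_\infty$ bounded. Since the radial measure is $Z\,d\tau$, Plancherel's theorem shows that $G$ is bounded from $L^2(K_T)$ to $L^2(\R^n)$.

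The function $G[w]$ is smooth, and it satisfies $L_MG[w]=G[k^2w]$ pointwise. Caccioppoli's inequality gives $\nabla G[w]\in L^2$, so $G[w]$ is in the domain of $L_M$. Hence $(L_M-\lambda)^{-1}G[w]=G[w/(k^2-\lambda)]$ for non-real $\lambda$. A bounded operator that intertwines the resolvents of two self-adjoint operators intertwines all their bounded Borel functions. Finally, \eqref{eq:average} follows from the normalization of $\phi$.
\end{proof}

\section{Proofs: the conditions are necessary}\label{app:lower}

By duality, it suffices to consider $1\leq p<2$. The following estimate combines the results of Appendix~\ref{app:packets}.

\begin{lemma}\label{lem:main}
Let $F$ be a bounded Borel function, let $\psi$ be admissible, and define
\[
I_T=\frac{T^{nd_p}}{\ell(T)}\int F(1+t/T)\psi(t)\,dt .
\]
Then
\[
\sup_{T\geq1}|I_T|+\bigg(\sum_{j=0}^\infty|I_{2^j}|^p\bigg)^{1/p}\lesssim M^{1/2}\,\|F(\sqrt{L_M})\|_{p\to p}.
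\]
\end{lemma}

\begin{proof}
Apply $F(\sqrt{L_M})$, acting on $L^{p'}$, to the two functions in \eqref{eq:packet}, and average over $B_0$. By \eqref{eq:average}, this bounds $|I_T|$, and it gives
\[
\Big|\sum_jb_jI_{2^j}\Big|\lesssim M^{1/2}\|F(\sqrt{L_M})\|_{p\to p}\|b\|_{\ell^{p'}} .
\]
Taking the supremum over $\|b\|_{\ell^{p'}}\leq1$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:endpoint}
For $\iota\in\{0,1\}$ and $0<\delta\leq nd_p$, the operator $(1-L_M)_+^\delta$ is unbounded on $L^p$.
\end{lemma}

\begin{proof}
The function $(-t)_+^\delta$ is not a polynomial on $\{1/32<|t|<1/4\}$. Thus there is an admissible $\psi$ with $\int(-t)_+^\delta\psi(t)\,dt=1$. For $F(k)=(1-k^2)_+^\delta$,
\[
\lim_{T\to\infty}T^\delta\int F(1+t/T)\psi(t)\,dt=2^\delta .
\]
Therefore $|I_{2^j}|\gtrsim j^{-1/2}(\log j)^{-1}$ for large $j$. Since $p<2$, the series in Lemma~\ref{lem:main} diverges.
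\end{proof}

From now on $\iota=1$. The next lemma lets us place the medium inside a larger one.

\begin{lemma}\label{lem:transfer}
Let $L$ on $\R^n$, and $L^{(i)}$ on $\R^n$ or on tori, satisfy Assumption~\ref{ass} with a common $\Lambda$. Suppose that the coefficient of $L^{(i)}$ agrees with that of $L$ on an embedded ball $|x|<R_i$, with $R_i\to\infty$. If $F$ is bounded and continuous, and $f,g$ are bounded with compact support, then
\[
\big\langle F(\sqrt{L^{(i)}})f,g\big\rangle\to\big\langle F(\sqrt L)f,g\big\rangle .
\]
\end{lemma}

\begin{proof}
If $F$ is an even Schwartz function with compactly supported Fourier transform, the two sides are equal for large $i$, by Remark~\ref{rem:facts}. Such functions are dense in $C_0([0,\infty))$, so the spectral measures of $f$ converge vaguely. These measures and their limit all have mass $\|f\|_2^2$, so they converge against bounded continuous functions. The result follows by polarization.
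\end{proof}

\begin{lemma}\label{lem:universal}
There is a smooth coefficient $a$ with $|a-1|\leq\varepsilon$ such that, for all $p$ and all bounded continuous $F$, $\|F(\sqrt{L_a})\|_{p\to p}<\infty$ implies $\sigma(F)\geq nd_p$.
\end{lemma}

\begin{proof}
Fix $M$ so that $|a_M-1|\leq\varepsilon$. Let $(k_i)$ be a sequence in which every positive rational occurs infinitely often, and choose disjoint balls $B(x_i,2i)$. Let $a(x)=a_M(k_i(x-x_i))$ on $B(x_i,i)$, and use smooth cutoffs to reach the value $1$ outside the balls $B(x_i,2i)$.

A dilation conjugates the operator with coefficient $a_M(k\,\cdot)$ to $k^2L_M$. Thus, by Lemma~\ref{lem:transfer},
\[
\|F(k\sqrt{L_M})\|_{p\to p}\leq\|F(\sqrt{L_a})\|_{p\to p}
\]
for all rational $k>0$. Suppose that the right-hand side is finite, and let $0<\sigma<nd_p$. For every admissible $\psi$, Lemma~\ref{lem:main} with $T=k/\gamma$ gives
\begin{equation}\label{eq:means}
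\left|\int F(k+\gamma t)\psi(t)\,dt\right|\leq C(\gamma/k)^\sigma,\qquad0<\gamma\leq k,
\end{equation}
with $C$ independent of $k$ and $\gamma$. By continuity, this holds for all real $k>0$.

Choose a real $\chi\in C_c^\infty(1/16,1/4)$ with integral $1$ and with vanishing moments of orders $1,\ldots,n-1$. Let $F_\gamma(k)=\int F(k+\gamma t)\chi(t)\,dt$. The functions $\chi-2\chi(2\,\cdot)$ and $\chi^{(n)}$ are admissible, so \eqref{eq:means} gives
\[
|F_\gamma(k)-F_{\gamma/2}(k)|+\gamma^n|F_\gamma^{(n)}(k)|\leq C(\gamma/k)^\sigma .
\]
Summing over dyadic scales, $|F(k)-F_\gamma(k)|\leq C(\gamma/k)^\sigma$. Hence the $n$th forward difference of $F$ satisfies $|\Delta_\gamma^nF(k)|\leq C(\gamma/k)^\sigma$ for $0<\gamma\leq k$. Since $\sigma<n$ and $F$ is bounded, this is the scale-invariant H\"older--Zygmund condition of order $\sigma$. Thus $\sigma(F)\geq\sigma$, and we let $\sigma\to nd_p$.
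\end{proof}

For the periodic problem, we need the following standard consequence of summability.

\begin{lemma}\label{lem:subord}
Let $\Psi$ be a Schwartz function, $T\geq1$, and $F(k)=\Psi(T(k-1))+\Psi(-T(k+1))$. Then, locally uniformly in $\delta>0$,
\[
\|F(\sqrt L)\|_{p\to p}\lesssim T^\delta\sup_{R>0}\big\|(1-L/R^2)_+^\delta\big\|_{p\to p}.
\]
\end{lemma}

\begin{proof}
Since $F$ is even, $m(u)=F(\sqrt u)$ is smooth on $[0,\infty)$, with $|m^{(j)}(u)|\lesssim T^j(1+T|u-1|)^{-N}$ for all $j$ and $N$. Fix an integer $J>\delta+1$. Marchaud's inversion formula for fractional integrals \cite{SKM} reads
\[
m(u)=c_{\delta,J}\int_0^\infty(t-u)_+^\delta\int_0^\infty\frac{\Delta_\gamma^Jm(t)}{\gamma^{2+\delta}}\,d\gamma\,dt .
\]
We have $(t-L)_+^\delta=t^\delta(1-L/t)_+^\delta$ and
\[
\int_0^\infty t^\delta|\Delta_\gamma^Jm(t)|\,dt\lesssim T^{-1}\min\{1,(T\gamma)^J\}.
\]
Integrating this against $\gamma^{-2-\delta}\,d\gamma$ gives $O(T^\delta)$.
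\end{proof}

\begin{lemma}\label{lem:baire}
The necessity statements of Theorem~\ref{thm:per} hold.
\end{lemma}

\begin{proof}
Consider the pairs $(p,\delta)$ with $1\leq p<2$ and $\delta>0$ that are to be excluded: those with $\delta\leq nd_p$ if $\alpha=0$, and those violating \eqref{eq:nec} if $\alpha>0$. They form a countable union of compact sets. For one such compact set $\mathcal K$ and an integer $N$, let
\[
\mathcal E=\Big\{a\in\mathcal A^\alpha:\ \sup_{R>0}\big\|(1-L_a/R^2)_+^\delta\big\|_{p\to p}\leq N\ \text{ for some }(p,\delta)\in\mathcal K\Big\}.
\]
Uniform convergence of coefficients implies norm resolvent convergence. For bounded $f$ and $g$, the inequalities
\begin{equation}\label{eq:weak}
\big|\big\langle(1-L_a/R^2)_+^\delta f,g\big\rangle\big|\leq N\|f\|_p\|g\|_{p'}
\end{equation}
therefore pass to limits in $(a,p,\delta)$, and $\mathcal E$ is closed. It remains to show that $\mathcal E$ has no interior point.

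Suppose that it has one. Since $\alpha<1$, smooth functions that are constant near the origin are dense in $\mathcal A^\alpha$. Thus there is a smooth interior point $a_0$, equal to a constant $c_0$ on a small ball $|x|<2\epsilon$. Choose a smooth cutoff $0\leq\chi\leq1$, supported in this ball and equal to $1$ for $|x|\leq\epsilon$. For $\lambda\geq1$, define
\[
a^\lambda(x)=a_0(x)\big[1+\chi(x)(a_M(\lambda x)-1)\big],\qquad\text{so that}\qquad\|a^\lambda-a_0\|_{C^\alpha}\lesssim\lambda^\alpha/M .
\]
If $\alpha=0$, we fix $M$ large. If $\alpha>0$, we let $M=\lambda^\alpha\log\lambda$. In both cases $a^\lambda\in\mathcal E$ for large $\lambda$, with some pair $(p,\delta)\in\mathcal K$ depending on $\lambda$.

After dilating by $\lambda$, the operator $L_{a^\lambda}$ becomes $c_0\lambda^2L^{(\lambda)}$. Here $L^{(\lambda)}$ acts on the torus of side $\lambda$, satisfies Assumption~\ref{ass} with $\Lambda$ independent of $\lambda$, and has coefficient $a_M$ on $|x|<\epsilon\lambda$. It satisfies \eqref{eq:weak} with the same $N$.

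\begin{enumerate}
\item If $\alpha=0$, we let $\lambda\to\infty$ along a sequence for which $(p,\delta)$ converges in $\mathcal K$. Then $(1-k^2)_+^\delta$ converges uniformly in $k$. By Lemma~\ref{lem:transfer}, $\|(1-L_M)_+^\delta\|_{p\to p}\leq N$ for the limiting pair, contradicting Lemma~\ref{lem:endpoint}.

\item If $\alpha>0$, we let $T=\epsilon\lambda/(2\sqrt\Lambda)$, so that $M\ell(M)/T\to0$. Fix an admissible $\psi\neq0$. Since $\hat\psi$ is analytic, there is a Schwartz function $\Psi$ with $\hat\Psi$ supported in $[-1,1]$ and $\int\Psi\psi\,dt=1$. Let $F$ be as in Lemma~\ref{lem:subord}.

By Remark~\ref{rem:facts}, $F(\sqrt{L_M})f=F(\sqrt{L^{(\lambda)}})f$ if $f$ is supported in $|x|\leq M$ and $\lambda$ is large. For such $f$, Lemma~\ref{lem:subord} gives $\|F(\sqrt{L_M})f\|_p\lesssim T^\delta\|f\|_p$. Pairing with $G_T$, and using Lemmas~\ref{lem:packet} and~\ref{lem:spectral},
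\begin{equation}\label{eq:core}
\|G[F\psi_T]\|_{L^{p'}(|x|\leq M)}\lesssim M^{1/2}\,T^{\delta-nd_p}\ell(T).
\end{equation}

We bound the left-hand side from below in two ways. First, $\int F\psi_T\,dk\to1$, so by \eqref{eq:average} it is $\gtrsim1$. Second, Lemma~\ref{lem:near} and Cauchy's estimate give $|y(\tau,k)-y(\tau,1)|\lesssim M\ell(M)/T$ for $M/2\leq\tau\leq M$ and $k\in K_T$. On this shell,
\[
G[F\psi_T]=\tau^{-\nu}\big(A\cos\theta+o(1)\big),\qquad A\asymp1,\qquad\theta'=1+O(1/M).
\]
Thus the left-hand side of \eqref{eq:core} is also $\gtrsim M^{n/p'-\nu}=M^{1/2-nd_p}$. We conclude that
\[
T^{nd_p-\delta}\lesssim M^{\min\{nd_p,1/2\}}\ell(T),
\]
uniformly on $\mathcal K$. Since $T\asymp\lambda$ and $M=\lambda^\alpha\log\lambda$, and since \eqref{eq:nec} fails by a fixed margin on $\mathcal K$, this is false for large $\lambda$.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs: the conditions are sufficient}\label{app:upper}

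We begin with a version of the $L^\infty$ spectral cluster bound for H\"older coefficients, which is due to Koch, Smith and Tataru \cite{KST}. For scalar coefficients it has a short proof from Rellich's identity, which we include.

\begin{lemma}\label{lem:cluster}
Let $a\in C^\alpha(\T^n)$ be positive, with $0<\alpha<1$. For large $\lambda$, and with $W=\lambda^{1-\alpha}$,
\[
\big\|\mathbf 1_{[\lambda,\lambda+W]}(\sqrt L)\big\|_{1\to2}^2\lesssim\lambda^{n-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $u$ be a real function in the range of this projection, with $\|u\|_2=1$. By duality, it suffices to show that $\|u\|_\infty\lesssim\lambda^{(n-\alpha)/2}$.

Let $\tilde a$ be a mollification of $a$ at scale $1/\lambda$, so that $|a-\tilde a|\lesssim\lambda^{-\alpha}$ and $|\nabla\tilde a|\lesssim W$. Define $v=2\lambda^2(L_{\tilde a}+\lambda^2)^{-1}u\in H^2$. Then
\[
(L_{\tilde a}+\lambda^2)(v-u)=(\lambda^2-L)u+\div\big((\tilde a-a)\nabla u\big).
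\]
Testing with $v-u$ gives $\|v-u\|_2\lesssim\lambda^{-\alpha}$. Hence
\begin{equation}\label{eq:helm}
\div(\tilde a\nabla v)+\lambda^2v=f,\qquad f=2\lambda^2(v-u),\qquad\|f\|_2\lesssim\lambda W .
\end{equation}

Take any point as the origin, and let $E(s)=\int_{|x|<s}(\lambda^2v^2+\tilde a|\nabla v|^2)\,dx$, so that $E(s)\lesssim\lambda^2$. Multiplying \eqref{eq:helm} by $2x\cdot\nabla v+(n-1)v$ and integrating over $|x|<s$, we obtain
\begin{align*}
E(s)&=\int_{|x|=s}\Big[s\big(\lambda^2v^2+2\tilde av_r^2-\tilde a|\nabla v|^2\big)+(n-1)\tilde avv_r\Big]\,dS\\
&\qquad+\int_{|x|<s}\Big[(x\cdot\nabla\tilde a)|\nabla v|^2-f\big(2x\cdot\nabla v+(n-1)v\big)\Big]\,dx .
\end{align*}
With $s_+=s+C_0/\lambda$, for a large constant $C_0$, this gives
\[
E\leq s_+\big(E'+CWE+C\|f\|_2E^{1/2}\big).
\]
Thus $g=(E/s_+)^{1/2}$ satisfies $g'\geq-CWg-C\|f\|_2s_+^{-1/2}$. Integrating from $1/\lambda$ to $1/W$,
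\[
g(1/\lambda)\lesssim g(1/W)+\|f\|_2W^{-1/2}\lesssim\lambda W^{1/2}.
\]
Therefore the $L^2$ norm of $v$, and hence that of $u$, is $O(\lambda^{-\alpha/2})$ on every ball of radius $1/\lambda$.

The same conclusion applies to $u_1=e^{L/\lambda^2}u$, which lies in the range of the same projection and has bounded norm. Since $u=e^{-L/\lambda^2}u_1$, the Gaussian bound gives $\|u\|_\infty\lesssim\lambda^{n/2}\lambda^{-\alpha/2}$.
\end{proof}

The last lemma uses the finite propagation speed argument of \cite{COSY}. Its first statement is known \cite{COSY,DOS}.

\begin{lemma}\label{lem:upper}
Under Assumption~\ref{ass}, $L$ is $(p,\delta)$-summable on $\R^n$ and on $\T^n$ if $\delta>nd_p$. If in addition $a\in C^\alpha(\T^n)$, $0<\alpha<1$, and $p\neq2$, then $L$ is $(p,\delta)$-summable if $\delta\geq(n-\alpha)d_p$.
\end{lemma}

\begin{proof}
We may assume $p\leq2$. The Gaussian bound gives
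\begin{equation}\label{eq:weyl}
\|\mathbf 1_{[0,\lambda]}(\sqrt L)\|_{1\to2}^2\lesssim\lambda^n,
\end{equation}
for $\lambda>0$ on $\R^n$ and for $\lambda\geq1$ on $\T^n$. On the torus, this and interpolation take care of bounded $R$, so there we assume $R$ is large.

A smooth dyadic partition of the Fourier transform gives $(1-k^2)_+^\delta=\sum_{j\geq0}F_j(k)$. Here $F_j$ is an even Schwartz function, $\hat F_j$ is supported in $[-2^{j+1},2^{j+1}]$, and
\begin{equation}\label{eq:pieces}
|F_j(k)|\lesssim2^{-j\delta}\big(1+2^j\big||k|-1\big|\big)^{-N}
\end{equation}
for every $N$. Let $S_j=F_j(\sqrt L/R)$. Then $\|S_j\|_{2\to2}\lesssim2^{-j\delta}$, and \eqref{eq:weyl} gives $\|S_j\|_{1\to2}\lesssim2^{-j\delta}R^{n/2}$.

The kernel of $S_j$ is supported within distance $C2^j/R$ of the diagonal. By the Cauchy--Schwarz inequality, $\|S_j\|_{1\to1}\lesssim2^{-j(\delta-n/2)}$. By interpolation, $\|S_j\|_{p\to p}\lesssim2^{-j(\delta-nd_p)}$, which proves the first statement.

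For the second, cover $[R/2,2R]$ by intervals of length $(R/2)^{1-\alpha}$. We use Lemma~\ref{lem:cluster} on these intervals, and \eqref{eq:weyl} on the rest of the spectrum. With \eqref{eq:pieces} and orthogonality, this gives
\[
\|S_j\|_{1\to2}\lesssim2^{-j\delta}R^{n/2}\big(2^{-j}+R^{-\alpha}\big)^{1/2}.
\]
A ball of radius $C2^j/R$ in $\T^n$ has volume $\lesssim\min\{1,2^j/R\}^n$. Therefore $\|S_j\|_{1\to1}\lesssim2^{-j\delta}2^{j(n-\alpha)/2}\epsilon_j$, where
\[
\epsilon_j=\begin{cases}2^{-j(1-\alpha)/2}+(2^j/R)^{\alpha/2},&2^j\leq R,\\ (R/2^j)^{(n-\alpha)/2},&2^j>R.\end{cases}
\]
By interpolation, $\|S_j\|_{p\to p}\lesssim2^{-j(\delta-(n-\alpha)d_p)}\epsilon_j^{2d_p}$. Since $0<\alpha<1$ and $d_p>0$, the sum $\sum_j\epsilon_j^{2d_p}$ is bounded independently of $R$.
\end{proof}

\end{appendices}

\end{document}
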